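\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Sh}{\operatorname{Sh}}

\title{Multiplication Codes with Linear-Size Encoders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that asymptotically good multiplication codes can be encoded by circuits of linear size. For every fixed \(r\ge2\) and every \(k\), we give binary linear codes \(C_1,\ldots,C_r\) of dimension \(k\) and length \(N=\Theta(k)\), with a common information set, such that
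\[
        d(C_1*\cdots*C_r)=\Theta(N)
\]
and each code has a systematic encoder with \(O(k)\) XOR gates.

The codes are Tanner codes on coset complexes, and their multiplication property follows a recent construction of Li. Our main technical result is an encoding theorem for Tanner codes with a large \(2\)-group of symmetries. We rescale the local constraints by nonvanishing polynomials and use a lower-degree interpolation argument. This moves the syndrome through a chain of polynomial spaces whose dimensions decrease geometrically. As consequences, we obtain a single linear-size encodable binary code whose Schur square has linear punctured distance, and linear-size multiplicative secret sharing with constant rate and polynomial privacy threshold.
\end{abstract}

\section{Introduction}

A multiplication code allows one to multiply messages by multiplying their encodings coordinate by coordinate, with the result still protected against errors. Reed--Solomon (RS) codes are the basic example. This property underlies secure multiparty computation \cite{CDM00}, code-based interactive proofs \cite{Mei13}, and quantum codes with transversal \(CCZ\) gates \cite{GG24,ET26}.

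Spielman showed that asymptotically good codes can be encoded by linear-size circuits \cite{Spi96}. Whether this is compatible with multiplication has remained open. The lack of such codes is a known obstacle to proof systems with linear-size provers. Ron-Zewi and Rothblum \cite{RR22} work around it by switching between a linear-time code and a multiplication code; see also \cite{HR22}. Similarly, the linear-time secret sharing schemes of \cite{DI14,CDDFS15} are not known to be multiplicative. The fastest encoders for the classical algebraic multiplication codes rely on fast Fourier transforms. Recent Fourier circuits of size \(o(N\log N)\) over the complex numbers \cite{OAI26} do not give a linear bound either.

A recent line of work constructs multiplication codes with sparse parity checks. It includes the codes on high-dimensional expanders of Dinur, Liu, and Zhang \cite{DLZ25} and the algebraic expander codes of Kopparty and Tamo \cite{KT26}. Golowich, Tamo, and Zhu \cite{GTZ26} and Tan and Zhu \cite{TZ26} obtained constant check weight with almost linear dimension. Li \cite{Li26}, and independently Gay and Jeronimo (see \cite[Section~1.4]{Li26}), obtained constant rate, relative distance, and check weight, together with local testability. Sparse checks give a linear-size membership test. They do not by themselves give a fast encoder, since encoding requires solving a linear system on an expander.

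We answer the question affirmatively over every field of characteristic two. The construction closest to ours is Li's. From it we take the idea of using high-rate lifted RS codes on a coset complex, arranged so that only one factor of a product varies in each direction. What is new is the encoder.

\paragraph{Beyond Sparse Elimination.}
A natural way to encode a Tanner code is to satisfy its local constraints one at a time \cite{RU01}. Each step changes a few coordinates and passes a syndrome to neighboring constraints. This works well when the graph has a direction in which to push the syndrome, as in LDPC convolutional codes \cite{FZ99}. On an expander it stalls with a constant fraction of the constraints unsatisfied.

We instead reduce the \emph{degree} of the syndrome. The method resembles an argument of Elishco and Tamo \cite[Proposition~4.4]{ET26}. To prescribe values in one member of a degree filtration, they interpolate in a lower member and multiply by a polynomial with no zeros on the interpolation set. They use this to bound the distance of a quantum code. We build such polynomials into the parity checks. A coordinate lies in two local constraints, and we rescale it in only one of them, by a factor that varies polynomially along the orbits of a group \(\F_2^n\). A correction can then cancel a high-degree term in the first constraint while creating only lower-degree terms in the second. Nonzero rescalings do not affect the distance bound for the Schur product.

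Applying this to successive groups of variables confines the syndrome to smaller and smaller spaces of polynomials. Each stage works only inside the space left by the previous stage. As in Spielman's encoder, the costs form a geometric series.

\paragraph{Main Contributions.}
First, for every fixed \(r\ge2\) we construct binary codes \(C_1,\ldots,C_r\), with a common information set, such that
\[
        \dim C_h=\Theta(N),\qquad d(C_1*\cdots*C_r)=\Theta(N),
\]
and each \(C_h\) has a systematic encoder of size \(O(N)\) (Theorem~\ref{thm:binary}). The product is contained in an LDPC code of linear distance. As in \cite{Mei13,Li26}, the factors are allowed to be different codes.

Second, we derive two consequences. One is a single binary code with a linear-size encoder whose Schur square has linear punctured distance in the sense of \cite{ET26} (Proposition~\ref{prop:single}). The other is a constant-rate multiplicative secret sharing scheme with linear-size circuits. Its privacy threshold is \(\Omega(N^{1/r}/\log N)\), and products survive the loss of \(\Omega(N)\) shares (Theorem~\ref{thm:sharing}).

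\paragraph{Organization.}
Section~\ref{sec:prelim} fixes notation and collects tools. Section~\ref{sec:encoding} proves the encoding theorem, and Section~\ref{sec:instantiation} applies it to coset complexes. Section~\ref{sec:alphabet} passes to the binary alphabet and proves the two consequences. Section~\ref{sec:discussion} lists what remains open.

\section{Preliminaries}
\label{sec:prelim}

All codes are over fields of characteristic two, and \(\log\) is to base two. For a subset \(W\) of a finite set, \(\mu(W)\) denotes its density. The Schur product of \(x\) and \(y\) is \(x*y=(x_iy_i)_i\), and \(C_1*\cdots*C_r\) is the span of all \(c_1*\cdots*c_r\) with \(c_h\in C_h\). Following \cite{ET26}, the \(A\)-punctured distance of a code \(C\) is
\[
        d_A(C)=\min\{|\supp(c)\setminus A|:c\in C,\ c|_A\ne0\}.
\]
A linear circuit over \(\F\) has gates \((x,y)\mapsto\alpha x+\beta y\) with \(\alpha,\beta\in\F\). Its size is the number of gates.

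\begin{definition}
An \(r\)-fold multiplication code of length \(N\) and dimension \(k\) consists of linear maps \(E_1,\ldots,E_r:\F^A\to\F^\Omega\), where \(A\subseteq\Omega\), \(|A|=k\), and \(|\Omega|=N\), such that \(E_h(x)|_A=x\). Its product distance is \(d(C_1*\cdots*C_r)\), where \(C_h\) is the image of \(E_h\).
\end{definition}

The word \(E_1(x_1)*\cdots*E_r(x_r)\) restricts to \(x_1*\cdots*x_r\) on \(A\). Taking all but one message to be the all-ones vector shows that each \(d(C_h)\) is at least the product distance.

\subsection{Polynomials on the cube}

We identify \(u\in\F_2^n\) with its support, and write \(|u|\) for its weight and \(v\le u\) for containment. Every function \(\F_2^n\to\F\) is a unique linear combination of the monomials \(z^u=\prod_{j\in u}z_j\). A \emph{down-set} is a set \(\cD\subseteq\F_2^n\) such that \(v\le u\in\cD\) implies \(v\in\cD\).

A \emph{substitution} replaces each \(z_j\) by some \(\alpha_jz_j+\beta_j\). It sends \(z^u\) to a combination of monomials \(z^v\) with \(v\le u\). Treating one variable at a time gives two facts.
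\begin{itemize}
\item On polynomials with exponents in a down-set \(\cD\), a substitution costs \(O(n|\cD|)\) gates.
\item Converting between values and coefficients on \(\F_2^n\) costs \(O(n2^n)\) gates.
\end{itemize}

\subsection{Linear systems with a \texorpdfstring{$2$}{2}-group of symmetries}

Suppose a group \(\Gamma\) acts freely on the rows and on the columns of a matrix \(M\), preserving its entries. We write \(M/\Gamma\) for the matrix by which \(M\) acts on \(\Gamma\)-invariant vectors. Its rows and columns are indexed by orbits. The following recursion is a variant of Dixon's lifting method \cite{Dix82}.

\begin{lemma}
\label{lem:lifting}
Suppose \(\Gamma\) is a \(2\)-group, and \(M\) has \(\nu|\Gamma|\) rows, each of weight at most \(\Delta\). Then \(M\) is surjective if and only if \(M/\Gamma\) is. In that case some right inverse of \(M\) has a circuit of size \(O(\Delta\nu|\Gamma|(\nu+\log|\Gamma|))\).
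\end{lemma}

\begin{proof}
Every invariant vector has the form \(\sum_{\gamma}\gamma s\). If \(Ma=s\), then \(\sum_\gamma\gamma a\) is an invariant preimage of it. Hence surjectivity passes from \(M\) to \(M/\Gamma\).

We prove the converse and the size bound by induction on \(|\Gamma|\). For trivial \(\Gamma\), invert a \(\nu\times\nu\) submatrix. Otherwise let \(\gamma\) be a central involution. The induction hypothesis, applied to \(M/\langle\gamma\rangle\) and \(\Gamma/\langle\gamma\rangle\), finds \(\gamma\)-invariant preimages of \(\gamma\)-invariant vectors.

Given \(s\), find a \(\gamma\)-invariant \(a'\) with \(Ma'=(1+\gamma)s\). Keep one coordinate of \(a'\) from each \(\gamma\)-orbit to obtain \(a_0\) with \((1+\gamma)a_0=a'\). Then \((1+\gamma)(s+Ma_0)=0\), so a second call finds \(a_1\) with \(Ma_1=s+Ma_0\). Output \(a_0+a_1\). We used two calls of half the size and \(O(\Delta\nu|\Gamma|)\) further gates, which gives the bound.
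\end{proof}

\subsection{Two combinatorial tools}

The matroid union theorem \cite[Chapter~42]{Sch03} states that matroids on \(X\) with rank functions \(\rk_j\) have pairwise disjoint bases if and only if
\begin{equation}
\label{eq:union}
        \sum_j\bigl(\rk_j(X)-\rk_j(W)\bigr)\le|X\setminus W|
        \qquad\text{for every }W\subseteq X.
\end{equation}
We use the Lov\'asz local lemma in the following form \cite{MT10}. Consider finitely many events \(E\) determined by independent random variables. Suppose there are \(x_E\in(0,1)\) with \(\Pr[E]\le x_E\prod_{E'}(1-x_{E'})\), where \(E'\) runs over the other events sharing a variable with \(E\). Then some assignment avoids all the events.

\section{Encoding theorem for rescaled Tanner codes}
\label{sec:encoding}

A \emph{block system} consists of a coordinate set \(X\), an indexed family \(\cB\) of nonempty subsets of \(X\) called blocks, and a matrix \(H_\beta\) for each \(\beta\in\cB\). Every coordinate lies in exactly two blocks, and every block has size at most \(\Delta\). The matrix \(H_\beta\) has independent rows, and its columns are indexed by \(\beta\). A \emph{parity set} of \(\beta\) is a subset of \(\beta\) whose columns form an invertible submatrix of \(H_\beta\).

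A \emph{rescaling} \(\sigma\) assigns a nonzero scalar \(\sigma_{\beta,x}\) to each pair \(x\in\beta\). Let \(H^\sigma\) be the matrix with columns indexed by \(X\) obtained by stacking the matrices \(H_\beta\operatorname{diag}(\sigma_{\beta,x})_{x\in\beta}\). Its kernel is the rescaled Tanner code.

\begin{theorem}[Encoding theorem]
\label{thm:encoding}
Fix a finite field \(\F\ne\F_2\) of characteristic two and integers \(\Delta\), \(\nu\), and \(D\ge96\ln(60\Delta)\). Consider a block system over \(\F\) with the following properties.
\begin{enumerate}[label=(\roman*)]
\item Each block \(\beta\) has parity sets \(P_{\beta,0},\ldots,P_{\beta,D}\), and these sets are pairwise disjoint over all \(\beta\) and all indices.
\item A \(2\)-group \(\Gamma\) acts freely on \(X\) and on \(\cB\), with at most \(\nu\) orbits on \(X\), preserving the matrices \(H_\beta\) and the indexed sets \(P_{\beta,d}\).
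\item \(\Gamma\) has a normal elementary abelian subgroup of rank at least \(\sqrt{\log|\Gamma|}\).
\end{enumerate}
Let \(I=X\setminus\bigcup_{\beta,d}P_{\beta,d}\). Then there are a rescaling \(\sigma\) and a linear circuit of size \(O(|X|)\) that extends every \(y\in\F^I\) to a word of \(\ker H^\sigma\). The implied constant depends only on \(\F,\Delta,\nu,D\).
\end{theorem}

The proof uses three lemmas. The first describes one correction step, the second constructs the spaces through which the syndrome passes, and the third chooses the rescaling.

\subsection{Interpolating in lower degree}

Fix \(\zeta\in\F\setminus\F_2\). For \(u,w\in\F_2^n\), define functions on \(\F_2^n\) by
\[
        \phi_w(z)=\prod_{j\in w}(z_j+\zeta),
        \qquad
        g_{u,w}(z)=\prod_{j\in u\setminus w}z_j\prod_{j\in w\setminus u}(z_j+\zeta)^{-1}.
\]
The function \(\phi_w\) has no zeros.

\begin{lemma}
\label{lem:step}
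Every exponent occurring in \(g_{u,w}\) is at most \(u+w\), and every exponent occurring in \(\phi_wg_{u,w}-z^u\) is strictly below \(u\). Moreover, \(g_{u,w}\) is obtained from \(z^{u+w}\), and \(\phi_wg_{u,w}\) from \(z^u\), by substitutions depending only on \(w\).
\end{lemma}

\begin{proof}
On \(\F_2\), the function \((z_j+\zeta)^{-1}\) agrees with an affine polynomial. Substituting it for \(z_j\), for each \(j\in w\), turns \(z^{u+w}\) into \(g_{u,w}\). Substituting \(z_j+\zeta\) for \(z_j\), for each \(j\in w\), turns \(z^u\) into \(\phi_wg_{u,w}\). The claims on exponents follow.
\end{proof}

Thus a term with exponent \(u\) in one block can be traded for terms with exponents at most \(u+w\) in its neighbors.

\subsection{A chain of down-sets}

Let \(J_0\) be a sufficiently large absolute constant. For \(1\le i\le L\), put
\[
        J_i=4^iJ_0,\qquad n_i=J_1+\cdots+J_i,\qquad Z_i=\F_2^{J_i},
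\]
and let \(Z=Z_1\times\cdots\times Z_L\). Subscripts such as \({\le i}\) and \({>i}\) select the corresponding factors. A \emph{random step} is a vector \(w\in Z\) with independent components, where \(w_i\) is zero with probability \(1/2\) and is otherwise a uniformly random unit vector of \(Z_i\).

\begin{lemma}[Descent]
\label{lem:descent}
There are down-sets \(K_i\subseteq\cD_i:=K_{i-1}\times Z_i\), with \(K_0\) a single point, and functions \(\ex_i:\cD_i\to\{0,\ldots,J_i\}\), such that:
\begin{enumerate}[label=(\alph*)]
\item \(\mu(K_i)\le4^{-5i}\) in \(Z_{\le i}\);
\item \(\ex_i\) is nondecreasing and vanishes exactly on \(K_i\);
\item for every \(u\in\cD_i\setminus K_i\), with probability at least \(1/96\) a random step satisfies
\begin{equation}
\label{eq:descent}
        u+w_{\le i}\in\cD_i
        \qquad\text{and}\qquad
        \ex_i(u+w_{\le i})<\ex_i(u).
\end{equation}
\end{enumerate}
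\end{lemma}

\begin{proof}
Let \(B=\prod_iB_i\), where
\[
        B_i=\{u_i\in Z_i:J_i/4\le|u_i|\le J_i/2-2\sqrt{J_i}\}.
\]
By the central limit theorem, \(\mu(B_i)\) is bounded below by a positive absolute constant. A step can leave \(B_i\) only from its two extreme weights, each of which has density \(O(J_i^{-1/2})\). A step from a uniformly random point of \(B\) therefore leaves \(B\) with probability \(O(\sum_iJ_i^{-1/2})\). This is at most \(1/4\) when \(J_0\) is large.

Call a set \(R\) \emph{stable} if \(\Pr[u+w\in R]\ge1/3\) for every \(u\in R\). Starting with \(R=B\), repeatedly delete a point violating this condition. The quantity \(\sum_{u\in R}\Pr[u+w\in R]\) is initially at least \(3|B|/4\). Since the walk is symmetric, each deletion lowers it by less than \(2/3\). Hence \(B\) has a nonempty stable subset.

Let \(R\) now be the union of all stable subsets of \(B\). It is stable, and it is invariant under permuting the coordinates within each \(Z_i\). Define
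\[
        K_i=\{u\in Z_{\le i}:u\le v_{\le i}\text{ for some }v\in R\}.
\]
This is a down-set that projects onto \(K_{i-1}\). Hoeffding's inequality gives \(\mu(K_i)\le e^{-8i}\le4^{-5i}\), proving (a).

The set \(K_i\) is also stable. Indeed, a random step resamples one random coordinate in each factor. Using the same coordinates and the same new values for two starting points preserves their order. So if \(u\le v_{\le i}\) with \(v\in R\), then
\[
        \Pr[u+w_{\le i}\in K_i]\ge\Pr[v+w\in R]\ge1/3.
\]

For \(v\in K_{i-1}\), let \(\vartheta(v)=\max\{|u_i|:(v,u_i)\in K_i\}\). This function is nonincreasing and takes values in \([J_i/4,J_i/2]\). By permutation invariance, \((v,u_i)\in K_i\) exactly when \(|u_i|\le\vartheta(v)\). Thus
\[
        \ex_i(v,u_i)=\max\{0,|u_i|-\vartheta(v)\}
\]
satisfies (b).

For (c), let \(u=(v,u_i)\in\cD_i\setminus K_i\), and choose \(u'\in Z_i\) of weight \(\vartheta(v)\). With probability at least \(1/3\), we have \((v,u')+w_{\le i}\in K_i\). The probability that \(|u'+w_i|<|u'|\) is at most \(1/4\). Consequently, with probability at least \(1/12\),
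\[
        v+w_{<i}\in K_{i-1}
        \qquad\text{and}\qquad
        \vartheta(v+w_{<i})\ge\vartheta(v).
\]
The displayed event depends only on \(w_{<i}\). Since \(|u_i|>J_i/4\), the independent event \(|u_i+w_i|<|u_i|\) has probability at least \(1/8\). Together they imply \eqref{eq:descent}.
\end{proof}

\subsection{Choosing the steps}

Suppose every vertex \(v\) of a graph is assigned vectors \(w(v,1),\ldots,w(v,D)\in Z\). Given \(u\in\cD_i\setminus K_i\), we call \(v\) \emph{stuck at \(u\)} if none of these vectors satisfies \eqref{eq:descent}.

\begin{lemma}
\label{lem:stuck}
Suppose the graph has maximum degree at most \(\Delta\) and \(D\ge96\ln(60\Delta)\). The vectors can be chosen so that, for every \(i\) and every \(u\in\cD_i\setminus K_i\), each connected set of vertices stuck at \(u\) has size less than \(n_i\).
\end{lemma}

\begin{proof}
Choose the vectors as independent random steps. For fixed \(u\), vertices are stuck independently, each with probability at most \((1-1/96)^D\le1/(60\Delta)\). For a connected set \(W\) of size \(n_i\), let \(E_W\) be the event that all of \(W\) is stuck at some common \(u\in\cD_i\setminus K_i\). There are at most \(2^{n_i}\) choices of \(u\), so \(\Pr[E_W]\le(30\Delta)^{-|W|}\).

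Put \(x_W=(8e\Delta)^{-|W|}\). A vertex lies in at most \((e\Delta)^n\) connected sets of size \(n\), and the \(n_i\) are distinct. The sum of \(x_W\) over the sets containing a given vertex is therefore at most \(1/7\). Hence
\[
        x_W\prod_{W'\cap W\ne\emptyset}(1-x_{W'})
        \ge\left(\frac{6}{56e\Delta}\right)^{|W|}
        \ge\Pr[E_W],
\]
and the local lemma applies.
\end{proof}

\subsection{The encoder}

\begin{proof}[Proof of Theorem~\ref{thm:encoding}]
Let \(P_0=\bigcup_\beta P_{\beta,0}\), and let \(M\) be the submatrix of \(H^\sigma\) on the columns \(P_0\). It is square. All scalars \(\sigma_{\beta,x}\) not specified below are equal to \(1\).

\emph{Rescaling \(P_0\).}
For \(x\in P_{\beta,0}\), let \(\sigma_{\beta,x}\) be an unknown depending only on the \(\Gamma\)-orbit of \(x\). The determinant of \(M/\Gamma\) is multilinear in these unknowns. The coefficient of their product is a product of determinants of parity sets, so it is nonzero. Since \(|\F^\times|\ge2\), some assignment of nonzero values makes \(M/\Gamma\) invertible. By Lemma~\ref{lem:lifting}, \(M\) and its quotients by all subgroups of \(\Gamma\) are invertible. This already proves the theorem for bounded \(|X|\), so assume \(|X|\) is large.

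\emph{Rescaling the other parity sets.}
Let \(L\) be the least integer with \(4^{5L}\ge\log|X|\). Then \(n_L=O((\log|X|)^{1/5})\). A normal subgroup of a \(2\)-group contains normal subgroups of the whole group of every order dividing its own. By (iii), we may therefore identify \(Z\) with a normal subgroup of \(\Gamma\).

Regard the blocks as the vertices, and the coordinates as the edges, of a multigraph. Apply Lemma~\ref{lem:stuck} to its quotient by \(Z\). A block is called stuck when its \(Z\)-orbit is. Choose a base block \(\beta_v\) in each orbit \(v\), and set
\[
        \sigma_{\beta,x}=\phi_{w(v,d)}(z)
        \qquad\text{for }\beta=z\beta_v,\quad x\in P_{\beta,d},\quad 1\le d\le D.
\]

\emph{Representing vectors.}
Choose a base point in each \(Z\)-orbit of rows and of coordinates, using the rows and the parity sets of the base blocks wherever possible. A vector indexed by rows or coordinates then becomes a tuple of functions on \(Z\). The matrix \(H^\sigma\) acts by translating these functions, multiplying by the chosen \(\phi_w\), and taking bounded linear combinations.

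To write a vector \(s\) \emph{at level \(i\)}, fix \(z_{>i}\) in all possible ways and expand in the monomials of \(z_{\le i}\). The coefficients of \(z^u\) form a vector \(s_u\) indexed by \(Z_{\le i}\)-orbits. If all exponents lie in a down-set \(\cD\), this representation has \(O(\mu(\cD)|X|)\) entries. A translation relabels \(z_{>i}\) and performs a substitution in \(z_{\le i}\), so it costs \(O(n_i)\) gates per entry. It changes \(z^u\) only by lower monomials. Therefore, for a coefficient vector \(a_u\) supported on \(P_0\),
\begin{equation}
\label{eq:leading}
        M(a_uz^u)=\bigl((M/Z_{\le i})a_u\bigr)z^u
        +\text{terms with exponents strictly below }u.
\end{equation}

Extend \(y\) by zero and compute its syndrome \(s\), using \(O(|X|)\) gates. We will add corrections supported on parity sets, updating \(s\) each time, until \(s=0\). After stage \(i\), the syndrome is stored at level \(i\) and has all its exponents in \(K_i\). This holds trivially for \(i=0\).

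\emph{Stage \(i\).}
Convert \(s\) from values to coefficients in the variables \(z_i\). Its exponents now lie in \(\cD_i\). Define the \emph{height} of \(u\in\cD_i\) to be the pair \((\ex_i(u),|u|)\), ordered lexicographically. By Lemma~\ref{lem:descent}(b), an exponent strictly below \(u\) has smaller height. Process the heights with \(\ex_i>0\) in decreasing order. All exponents \(u\) of the current height are removed together, in two steps.

\begin{enumerate}[label=(\arabic*)]
\item \emph{Stuck blocks.}
For each such \(u\), find \(a_u\) for which \((M/Z_{\le i})a_u\) agrees with \(s_u\) on the rows of the blocks stuck at \(u\). Add \(\sum_ua_uz^u\) on \(P_0\). By \eqref{eq:leading}, each \(s_u\) now vanishes on the blocks stuck at \(u\), and no exponent of greater height appears.

We claim that finding \(a_u\) costs \(O(n_i)\) gates per row. The system splits over the connected components of stuck vertices in the quotient graph by \(Z_{\le i}\). The rows of one component are independent, since \(M/Z_{\le i}\) is invertible. Let \(Z'\le Z/Z_{\le i}\) be the stabilizer of the component. Its quotient by \(Z'\) is a connected set of stuck vertices in the quotient graph by \(Z\). It thus has fewer than \(n_i\) vertices and at most \(\Delta n_i\) edges. The group \(Z'\) acts freely, so it is a quotient of the fundamental group of this small graph and has at most \(\Delta n_i\) generators. Since \(Z'\) is elementary abelian, \(\log|Z'|\le\Delta n_i\). Lemma~\ref{lem:lifting} proves the claim.

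\item \emph{The remaining blocks.}
For each orbit \(v\) not stuck at \(u\), choose \(d\) such that \(w=w(v,d)\) satisfies \eqref{eq:descent}. Let \(H_{v,d}\) be the invertible submatrix of \(H_{\beta_v}\) on \(P_{\beta_v,d}\). Let \(s_{u,v}(z_{>i})\) be the current coefficient of \(z^u\) on the rows of \(v\). On the \(Z\)-orbit of \(P_{\beta_v,d}\), add
\[
        H_{v,d}^{-1}\,s_{u,v}(z_{>i})\;
        \phi_{w_{>i}}(z_{>i})^{-1}\;
        g_{u,w_{\le i}}(z_{\le i}).
\]
The blocks owning these parity sets see the correction multiplied by \(\phi_w\). By Lemma~\ref{lem:step}, this cancels their coefficient of \(z^u\) and creates only exponents below \(u\). The other block at each changed coordinate has multiplier \(1\), so it receives only exponents at most \(u+w_{\le i}\). By \eqref{eq:descent}, these lie in \(\cD_i\) and have smaller height.
\end{enumerate}

After both steps, the current height has disappeared. All corrections and syndromes have exponents in \(\cD_i\). In step (2), we treat together all exponents that use the same pair \((v,d)\). By Lemma~\ref{lem:step}, their total correction and its syndrome are computed by relabeling coefficients and applying a bounded number of substitutions. Hence one height costs \(O(n_i\mu(\cD_i)|X|)\) gates. There are at most \((n_i+1)^2\) heights, and \(\mu(\cD_i)=\mu(K_{i-1})\). The total cost of all stages, including their initial conversions, is
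\begin{equation}
\label{eq:cost}
        O\Bigl(|X|\sum_{i\ge1}n_i^3\,4^{-5(i-1)}\Bigr)=O(|X|).
\end{equation}

\emph{Finishing.}
The exponents of \(s\) now lie in \(K_L\). Process them in decreasing order of weight. For each \(u\) of the current weight, solve \((M/Z)a_u=s_u\), and then add \(\sum_ua_uz^u\) on \(P_0\). By \eqref{eq:leading}, this ends with \(s=0\). The group \(\Gamma/Z\) acts freely on \(M/Z\) with boundedly many orbits. By Lemma~\ref{lem:lifting}, each solve costs \(O(|X|\log|X|/|Z|)\). Including syndrome updates, this last phase costs
\[
        O\bigl(\mu(K_L)|X|(\log|X|+n_L^2)\bigr)=O(|X|).
\]

It remains to add up the corrections. Convert those stored at level \(L\) from coefficients to values in \(z_L\). The result has exponents in \(K_{L-1}\subseteq\cD_{L-1}\), so it can be added to the corrections stored at level \(L-1\). Continue down to level \(0\). The cost is again bounded by \eqref{eq:cost}. No choice in this procedure depends on \(y\), so it defines a linear circuit.
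\end{proof}

\section{Instantiating the encoding theorem with coset complexes}
\label{sec:instantiation}

Fix \(r\ge2\) and put \(m=2r\). Let \(b\ge m\) be a power of two. For a large integer \(c\), to be fixed in terms of \(r\), set
\begin{equation}
\label{eq:parameters}
        \delta=b^{-c},\qquad
        q=b^{(2m+1)c},\qquad
        \Delta=q^{m-1},\qquad
        \varepsilon=(1-b^{-(m-1)})^c,
\end{equation}
and let \(D=\lceil96\ln(60\Delta)\rceil\). As \(c\) grows, \(D=O(c)\) while \(\varepsilon\) decays exponentially. We take \(c\) large enough that
\begin{equation}
\label{eq:conditions}
        4r(D+1)\varepsilon\le1,
        \qquad
        \lambda:=16m^2(m+1)q^{-1/2}\le\delta^m/2.
\end{equation}

\subsection{Lifted Reed--Solomon codes}

Let \(\Lambda\) be the space of functions \(\F_q^{m-1}\to\F_q\) whose restriction to every affine line has degree less than \((1-\delta)q\). These are the lifted codes of Guo, Kopparty, and Sudan \cite{GKS13}. We include a version of their counting argument, since we need its quantitative form.

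\begin{lemma}
\label{lem:lifted}
The codimension of \(\Lambda\) is at most \(\varepsilon\Delta\).
\end{lemma}

\begin{proof}
Write the exponents \(\alpha_1,\ldots,\alpha_{m-1}<q\) of a monomial in base \(b\). Suppose all of them have digit zero at some common position \(j\) among the top \(c\) positions. This holds for a \(1-\varepsilon\) fraction of the monomials, and \(b^j\ge\delta q\).

On a line with parameter \(\tau\), the monomial is a combination of powers \(\tau^{\gamma_1+\cdots+\gamma_{m-1}}\) with \(\binom{\alpha_i}{\gamma_i}\) odd. By Lucas's theorem, each \(\gamma_i\) also has digit zero at position \(j\). Write \(\sum_i\gamma_i=e_1q+e_0\) with \(0\le e_0<q\). Then
\[
        e_1\le m-2,
        \qquad
        e_0\le q-b^{j+1}+(m-1)(b^j-1).
\]
As a function on \(\F_q\), the power equals \(\tau^{e_0+e_1}\), and \(e_0+e_1<q-b^j\le(1-\delta)q\). So the monomial lies in \(\Lambda\).
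\end{proof}

\subsection{The groups and their block systems}

We use the groups of Kaufman and Oppenheim \cite{KO18}. For \(\ell\ge m\), let \(G=G_\ell\le\operatorname{GL}_m(\F_q[t]/(t^\ell))\) be generated by
\[
        U_i=\{\mathrm{Id}+a\,t\,e_{i,i+1}:a\in\F_q\},
        \qquad i\in\mathbb Z/m,
\]
where \(e_{i,j}\) is a matrix unit. The following expansion property is proved in Appendix~\ref{app:expansion}.

\begin{lemma}
\label{lem:expansion}
Let \(W\subseteq G\) be nonempty. If \(|W\cap gU_i|\ge\delta q\) for every \(g\in W\) and every \(i\), then \(\mu(W)\ge\delta^m/2\).
\end{lemma}

For \(h\in[r]\), say that the indices \(2h-1\) and \(2h\) have \emph{color} \(h\). Define
\[
        Q_i=\langle U_j:j\ne i\rangle,
        \qquad
        Y_h=\langle U_j:j\text{ does not have color }h\rangle,
        \qquad
        X_h=G/Y_h.
\]
The blocks of \(X_h\) are the sets \(gQ_{2h-1}/Y_h\) and \(gQ_{2h}/Y_h\). They form two partitions of \(X_h\).

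\begin{lemma}
\label{lem:lines}
Each block of \(X_h\) can be identified with \(\F_q^{m-1}\) so that every coset \(gU_i\) of color \(h\) maps bijectively onto an affine line in one of the blocks.
\end{lemma}

\begin{proof}
After a cyclic relabeling that sends \(i\) to \(m\), the group \(Q_i\) consists of the upper unitriangular matrices whose \((j,j')\) entry lies in \(\F_qt^{j'-j}\). Since \(\ell\ge m\), dropping the powers of \(t\) identifies it with the unitriangular group over \(\F_q\). Let \(v_1,\ldots,v_m\) be the standard basis.

In \(Q_{2h}\), the subgroup \(Y_h\) is the stabilizer of \(v_m\), and \(U_{2h-1}\) is the root subgroup in position \((m-1,m)\). The map \(\kappa Y_h\mapsto\kappa v_m\) identifies \(Q_{2h}/Y_h\) with the affine space of vectors with last entry \(1\). The coset \(\kappa U_{2h-1}\) becomes the line \(\kappa v_m+\F_q\kappa v_{m-1}\).

In \(Q_{2h-1}\), the subgroup \(Y_h\) is the stabilizer of the row vector \(v_1^T\), and \(U_{2h}\) is in position \((1,2)\). Here we use \(\kappa Y_h\mapsto v_1^T\kappa^{-1}\). The coset \(\kappa U_{2h}\) becomes the line \(v_1^T\kappa^{-1}+\F_qv_2^T\kappa^{-1}\). Left translation handles all other blocks.
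\end{proof}

\begin{proposition}
\label{prop:hypotheses}
For all large \(\ell\), the identifications in Lemma~\ref{lem:lines} can be chosen so that the block system on \(X_h\) with local codes \(\ker H_\beta=\Lambda\) satisfies the hypotheses of Theorem~\ref{thm:encoding}, with \(\nu\) independent of \(\ell\). The complement \(I_h\) of the parity sets has density at least \(1-1/(2r)\).
\end{proposition}

\begin{proof}
First take \(\ell=m\), and let \(\rho\le\varepsilon\Delta\) be the codimension of \(\Lambda\). Since \(\Lambda\) is translation invariant, every translate of a parity set is a parity set. Averaging over translates shows that any \(n\) columns of \(H_\beta\) have rank at least \(\rho n/\Delta\).

For each of the two partitions, take the direct sum of the column matroids of its blocks. Its rank function satisfies \(\rk(X_h)-\rk(W)\le\varepsilon|X_h\setminus W|\). By \eqref{eq:union} and \eqref{eq:conditions}, the \(D+1\) copies of each of these two matroids have pairwise disjoint bases. This gives the sets \(P_{\beta,d}\), of total density at most \(2(D+1)\varepsilon\le1/(2r)\).

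For general \(\ell\), let \(\Gamma\) be the kernel of the reduction \(G_\ell\to G_m\). It is a normal \(2\)-subgroup of bounded index that meets each \(Q_i\) trivially. Hence it acts freely on \(X_h\) and on the blocks, and reduction is bijective on each block. Pull back the identifications, the matrices, and the parity sets. This gives (i) and (ii).

For (iii), consider the kernel of \(G_\ell\to G_{\lceil\ell/2\rceil}\). It is normal and elementary abelian, and it lies in \(\Gamma\) for \(\ell\ge2m\). The group \(G\) contains \(\mathrm{Id}+t^je_{i,i+j}\) for every \(i\) and every \(j\ge1\) not divisible by \(m\). This follows by induction from
\[
        [\mathrm{Id}+\alpha e_{i,i'},\ \mathrm{Id}+\beta e_{i',i''}]
        =\mathrm{Id}+\alpha\beta e_{i,i''}
        \qquad(i,i',i''\text{ distinct}),
\]
on writing \(j=(j-1)+1\), or \(j=(j-2)+2\) when \(j\equiv1\pmod m\). The kernel therefore has rank \(\Omega(\ell)\), whereas \(\log|\Gamma|=O(\ell)\).
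\end{proof}

\subsection{Schur products}

\begin{theorem}[Main construction]
\label{thm:main}
For every fixed \(r\ge2\) there is a power of two \(q\) with the following property. For every \(k\), there is an \(r\)-fold multiplication code over \(\F_q\) of dimension \(k\), length \(N=\Theta(k)\), and product distance \(\Theta(N)\), whose encoders have linear circuits of size \(O(k)\).
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:encoding} to each \(X_h\), using Proposition~\ref{prop:hypotheses}. At least half of the elements \(g\in G\) satisfy \(gY_h\in I_h\) for all \(h\). Among them, greedily choose a set \(A\) whose elements lie in distinct cosets of each \(Y_h\). The groups \(Y_h\) have bounded order, so we can reach any size up to a constant multiple of \(|G|\). The orders \(|G_\ell|\) are unbounded and satisfy \(|G_{\ell+1}|\le q^{m^2}|G_\ell|\). We may thus arrange that \(|A|=k\) and \(|G|=\Theta(k)\).

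Given \(x\in\F_q^A\), place \(x_g\) at \(gY_h\) for each \(g\in A\), and place zero on the rest of \(I_h\). Extend this vector to a word \(a_h\) of the rescaled Tanner code, and define
\[
        E_h(x)=\bigl(a_h(gY_h)\bigr)_{g\in G}.
\]
This map is systematic on \(A\) and has a circuit of size \(O(k)\).

Let \(O=gU_i\) be a coset of color \(h\). By Lemma~\ref{lem:lines} and the definition of \(\Lambda\), every word of \(C_h\) restricts on \(O\) to a word of a fixed code \(R_O\). This is an RS code with rescaled coordinates, and \(d(R_O)\ge\delta q\). For \(h'\ne h\) we have \(U_i\le Y_{h'}\), so the words of \(C_{h'}\) are constant on \(O\). Hence every word of \(C_1*\cdots*C_r\) restricts on \(O\) to a word of \(R_O\). The support of a nonzero such word satisfies the hypothesis of Lemma~\ref{lem:expansion}, and so has size at least \(\delta^m|G|/2\).
\end{proof}

\begin{remark}
The circuits can be generated in expected time polynomial in \(k\). The only random choice is in Lemma~\ref{lem:stuck}. Since \(n_L=o(\log k)\), it involves polynomially many events, each testable in polynomial time, so the algorithm of \cite{MT10} applies.
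\end{remark}

\section{Alphabet reduction and consequences}
\label{sec:alphabet}

\subsection{Binary codes}

\begin{theorem}[Binary multiplication codes]
\label{thm:binary}
For every fixed \(r\ge2\) and every \(k\), there is a binary \(r\)-fold multiplication code of dimension \(k\) and length \(N=\Theta(k)\) whose encoders use \(O(k)\) XOR gates. Its product code is contained in \(\ker H\), where \(H\) has bounded row and column weights and \(d(\ker H)=\Theta(N)\).
\end{theorem}

\begin{proof}
Let \(q=2^e\), and fix an \(\F_2\)-basis of \(\F_q\) whose first element is \(1\). Restrict the encoders of Theorem~\ref{thm:main} to binary messages. Use the coordinate set \(G\times[e]^r\), and let the \(h\)-th binary encoder output, at \((g,j_1,\ldots,j_r)\), the \(j_h\)-th bit of \(E_h(x)_g\). These encoders are systematic on \(A\times\{(1,\ldots,1)\}\). Each gate over \(\F_q\) costs a bounded number of XOR gates.

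Let \(O\) be a coset of color \(h\), and fix \(j_{h'}\) for all \(h'\ne h\). Read the bits indexed by \(O\times[e]\) as a word in \(\F_q^O\). For a product of \(r\) binary codewords, this word is \(E_h(x_h)|_O\) multiplied by a bit, so it lies in \(R_O\). Let \(H\) express all these \(\F_2\)-linear conditions. Its row and column weights are bounded.

For a nonzero word of \(\ker H\), consider the set of \(g\) at which it has some nonzero bit. This set satisfies the hypothesis of Lemma~\ref{lem:expansion}. Hence \(d(\ker H)\ge\delta^mN/(2e^r)\).
\end{proof}

Extension of scalars preserves minimum distance. Theorem~\ref{thm:binary} therefore holds over every field of characteristic two, with the same constants and with encoders using only \(O(k)\) additions.

\subsection{A single code}

We next use the same encoder for both factors. The guarantee is on punctured distance. It says that \(x*y\) can be recovered linearly from \(E(x)*E(y)\) even after the coordinates in \(A\), and a small constant fraction of the others, are erased.

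\begin{proposition}
\label{prop:single}
For every \(k\) there is a binary code \(C\) of dimension \(k\) and length \(O(k)\), with an information set \(A\) and a systematic encoder \(E\) of size \(O(k)\), such that \(d_A(C*C)=\Omega(k)\).
\end{proposition}

\begin{proof}
Fix an XOR circuit with \(k'=\Theta(k)\) gates that encodes a code of dimension \(k\) and distance \(\Omega(k)\). Its wires are linear forms in the message \(x\). Let \(u_j,v_j\) be the inputs of its \(j\)-th gate. Take \(E_1,E_2\) of dimension \(k'\) from Theorem~\ref{thm:binary}, and define the linear forms \(f_i=E_1(u)_i\) and \(g_i=E_2(v)_i\). Let \(E(x)\) consist of \(x\) on \(A\), followed by all wires and by \(f_i,g_i,f_i+g_i\) for every \(i\).

Consider \(c=\sum_nE(x_n)*E(y_n)\) with \(c|_A\ne0\). For linear forms \(u,v\), put
\[
        [u]=\sum_nu(x_n)u(y_n),
        \qquad
        [u,v]=\sum_n\bigl(u(x_n)v(y_n)+u(y_n)v(x_n)\bigr).
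\]
The entry of \(c\) at a form \(u\) is \([u]\), and \([u+v]=[u]+[v]+[u,v]\).

Suppose all \([u_j,v_j]\) vanish. Then the entries of \(c\) on the wires satisfy every gate equation, so they are the wire values on input \(c|_A\). Thus \(\Omega(k)\) of them are nonzero. Otherwise, \(([f_i,g_i])_i\) is a nonzero word of \(C_1*C_2\) and has weight \(\Omega(k)\). Each of its nonzero entries forces one of \([f_i],[g_i],[f_i+g_i]\) to be nonzero.
\end{proof}

\subsection{Multiplicative secret sharing}

To add privacy, we pair a code with its dual, as in \cite{CDM00}. Each factor is randomized along its own tensor axis, as in product constructions of transversal gates \cite{GL25}.

\begin{theorem}
\label{thm:sharing}
For every fixed \(r\ge2\) there is \(\eta>0\) such that, for every \(k\ge2\), there are \(\F_4\)-linear maps \(\Sh_h(x,\rho)\in\F_4^N\), with \(h\in[r]\), \(x\in\F_4^k\), and \(N=O(k)\), having circuits of size \(O(k)\) and the following properties.
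\begin{enumerate}[label=(\roman*)]
\item For uniform \(\rho\), the distribution of any \(\lfloor\eta k^{1/r}/\log k\rfloor\) coordinates of \(\Sh_h(x,\rho)\) does not depend on \(x\).
\item The vector \(x_1*\cdots*x_r\) is a linear function of any \((1-\eta)N\) coordinates of \(\Sh_1(x_1,\rho_1)*\cdots*\Sh_r(x_r,\rho_r)\). From all coordinates it can be computed with \(O(k)\) gates.
\end{enumerate}
\end{theorem}

\begin{proof}
Take \(E_1,\ldots,E_r:\F_4^A\to\F_4^\Omega\) and \(H\) from Theorem~\ref{thm:binary}, with \(|A|=\lceil k^{1/r}\rceil\). Put \(\tau=d(\ker H)-1\). Define \(T(x,\rho)=\bar x+H^T\rho\), where \(\bar x\) is \(x\) extended by zero. Since \(H\) annihilates the product code, pairing with an arbitrary message shows that
\begin{equation}
\label{eq:transpose}
        E_j^T\Bigl(T(x_j,\rho)*\prod_{h\ne j}E_h(x_h)\Bigr)=x_1*\cdots*x_r,
\end{equation}
where the product is coordinatewise.

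Pad the secret to an array indexed by \(A^r\). Let \(S_h\) apply \(T\), with independent randomness, to every line along axis \(h\), and then apply \(E_h\) along each other axis. By \eqref{eq:transpose} and multilinearity, \(E_1^T\otimes\cdots\otimes E_r^T\) maps the Schur product of the outputs of \(S_1,\ldots,S_r\) to the product of the secrets. Reversing a linear circuit computes its transpose, so all these maps have size \(O(k)\).

Take a second multiplication code \(E_1',\ldots,E_r'\), of dimension \(|\Omega|^r\). For a vector \(\gamma\) with nonzero entries, set \(\Sh_h=E_h'(\gamma*S_h)\). Property (ii) follows from the product distance and the systematic form of the second code.

It remains to choose \(\gamma\). Let \(W\) be the space of vectors \(f\) for which \(\langle f,S_h(x,\rho)\rangle\) does not depend on \(\rho\), and let \(W_0\subseteq W\) consist of those for which it vanishes identically. For \(f\in W\), applying \(E_h^T\) along the other axes gives an array whose lines along axis \(h\) lie in \(\ker H\). If \(\wt(f)\le\tau\), these lines have weight at most \(\tau\) and vanish, so \(f\in W_0\).

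Privacy against \(n\) shares fails only if \(\gamma*f\in W\setminus W_0\) for some \(f=(E_h')^Tg\) with \(\wt(g)\le n\). Fix such an \(f\) for which this is possible, and let \(V\) be the space of vectors supported on \(\supp(f)\). Then \(W\cap V\) has codimension at least \(\tau\) in \(V\). Otherwise it would be spanned by vectors of weight at most \(\tau\), and would lie in \(W_0\). For uniformly random \(\gamma\), it follows that \(\Pr[\gamma*f\in W]\le3^{-\tau}\). A union bound over at most \(r(4N)^n\) pairs \((h,g)\) proves (i) for a suitable \(\eta\).
\end{proof}

\section{Discussion and open problems}
\label{sec:discussion}

Constant rate, linear product distance, and linear-size encoding can be achieved together over the binary alphabet. The distance argument uses only the supports of local codewords, so it leaves the scalars in the checks free. The encoding theorem uses this freedom to make the linear system easy to solve. The resulting constants are very large, and we have made no attempt to optimize them.

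Three questions are left open. First, Proposition~\ref{prop:single} bounds only \(d_A(C*C)\), and we do not know a single good code with a linear-size encoder for which the full distance \(d(C*C)\) is linear. Second, Lemma~\ref{lem:descent} uses the monotonicity of the walk on the Boolean cube, and we have not extended it to odd characteristic. Third, it would be interesting to make the privacy threshold in Theorem~\ref{thm:sharing} linear.

\appendix

\section{Proof of Lemma~\ref{lem:expansion}}
\label{app:expansion}

The argument is a form of the method of angles between invariant subspaces; compare \cite{EJ10,KO18}.

\begin{proof}
Work with real functions on \(G\) under the uniform probability measure. Let \(\Pi_i\) and \(\Pi_{ij}\) be the orthogonal projections that average over left cosets of \(U_i\) and of \(\langle U_i,U_j\rangle\). Put \(\theta=q^{-1/2}\le1/2\). For \(i\ne j\),
\begin{equation}
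\label{eq:angle}
        \|\Pi_i\Pi_j-\Pi_{ij}\|\le\theta.
\end{equation}
If \(i,j\) are not cyclically adjacent, the subgroups commute and the left side is zero. Otherwise they generate a Heisenberg group of order \(q^3\). The intersection graph of their cosets in this group is the incidence graph of points and nonvertical lines in \(\F_q^2\), whose second normalized singular value is \(\theta\).

Let \(\cE(f)=\max_i\|f-\Pi_if\|\). If \(V\) is a product of \(n\) of the \(\Pi_i\), telescoping gives \(\|f-Vf\|\le n\cE(f)\), and hence \(\cE(Vf)\le(n+1)\cE(f)\). For \(g=f-\Pi_{ij}f\), inequality \eqref{eq:angle} gives
\[
        \|g\|\le\|f-\Pi_i\Pi_jf\|+\theta\|g\|,
\]
so \(\|g\|\le4\cE(f)\). Therefore
\[
        \|(\Pi_i\Pi_j-\Pi_j\Pi_i)f\|\le2\theta\|g\|\le8\theta\,\cE(f).
\]

Let \(\Pi=\Pi_1\cdots\Pi_m\). We have
\[
        \Pi_i\Pi-\Pi
        =\sum_{j<i}\Pi_1\cdots\Pi_{j-1}(\Pi_i\Pi_j-\Pi_j\Pi_i)\Pi_{j+1}\cdots\Pi_m.
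\]
Thus \(\cE(\Pi f)\le\kappa\,\cE(f)\), where \(\kappa=8m(m+1)\theta\le1/2\) by \eqref{eq:conditions}. It follows that \(\|\Pi^{n+1}f-\Pi^nf\|\le m\kappa^n\|f\|\). The sequence \(\Pi^nf\) converges to a function invariant under all the \(U_i\), hence to the mean of \(f\). If this mean is zero, summing over \(n\ge1\) yields \(\|\Pi f\|\le2m\kappa\|f\|=\lambda\|f\|\).

Finally, the hypothesis says that \(\Pi_i1_W\ge\delta1_W\) pointwise for each \(i\). Hence \(\Pi1_W\ge\delta^m1_W\), and
\[
        \delta^m\mu(W)\le\langle1_W,\Pi1_W\rangle\le\mu(W)^2+\lambda\mu(W).
\]
By \eqref{eq:conditions}, \(\mu(W)\ge\delta^m-\lambda\ge\delta^m/2\).
\end{proof}

\end{document}
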